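\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ga}{\mathrm{Ga}}
\newcommand{\SGa}{\mathrm{SGa}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}

\title[Rates for symmetric Gamma process mixtures]{A short proof of the
contraction rates for symmetric Gamma process mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one short proof of the two adaptive posterior contraction theorems of
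Naulet and Barat, for location-scale and location-modulation mixtures in
Gaussian regression. It needs weaker tail conditions and yields smaller
logarithmic factors. We also derive their particle approximation theorem from
an explicit coupling.
\end{abstract}

\maketitle

\section{Introduction}

A convenient prior for a regression function is obtained by integrating a
kernel against a signed random measure \citep{WCT,DJVZ}. \citet{NB}, hereafter
NB, take a symmetric Gamma random measure. Their main results, Theorems~3 and~4,
are adaptive rates of posterior contraction over H\"older classes for two
families of kernels.

The proof in NB follows the pattern set for Dirichlet mixtures by \citet{STG}
and \citet{CDB}. It constructs tests for a Gaussian model of unknown variance.
Then, separately for each family, it cuts a sieve into slices and weighs their
entropies against their prior masses, approximates the truth by a continuous
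mixture, discretizes this mixture by matching moments, and separates the atoms.
Later work simplifies some of these steps. For the univariate Gaussian kernel,
\citet{NR} replace moment matching by sampling on a lattice, and \citet{Jeong}
gives tests for unknown variance.

Here both theorems follow from a single statement about bounded kernels that
are Lipschitz in their parameter. Three observations remove most of the work.
First, writing $g(A^{-1}(x-\mu))$ as $g(Bx-b)$ makes the kernel globally
Lipschitz, so that condition numbers and nets of orthogonal matrices play no
part. Second, bounding the \emph{product} of the sizes of the leading atoms
gives a sieve that needs no slicing. Third, infinite divisibility provides an
independent Gamma measure for each atom of the approximation, so the atoms need
not be separated. The net of the sieve is fine enough to bound the likelihood
pointwise, and no tests are constructed.

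The other ingredients are borrowed. Truncation of the stick-breaking series is
from \citet{STG}. Upper brackets and square roots of likelihood ratios go back
to \citet{WS}, \citet{BSW} and \citet{Walker}. The location-scale approximation
is a version of the scheme of \citet{HR}: deconvolve a band-limited function,
apply Poisson summation, and share the atoms among scales. See also \citet{KP},
\citet{HL} and \citet{NR}. All of these arguments are written out below. We
quote only textbook facts on Gamma and Dirichlet processes, Whitney's extension
theorem and the Poisson summation formula.

One point about the statements needs care. Each proof in NB relies on a
non-degeneracy property of the mother function that is missing from the printed
assumptions. We state these properties in Section~\ref{sec:assumptions}, and
Appendix~\ref{app} shows that the theorems are false if they are dropped. All
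our other assumptions follow from those of NB.

Sections~\ref{sec:mixtures} and~\ref{sec:rates} contain the statements, numbered
as their counterparts in NB. The rates are proved in
Sections~\ref{sec:general}--\ref{sec:modulation}. Section~\ref{sec:particle},
which they do not use, proves the limit theorem behind the sampler of NB.

\section{Symmetric Gamma process mixtures}
\label{sec:mixtures}

Fix $\alpha,\eta>0$. For a finite measure $\nu$ on a Polish space $\cX$, let
$\G(\nu)$ be the law of the random measure $G$ that is independent on disjoint
sets and has $G(V)\sim\Ga(\nu(V),\eta)$, where $\eta$ is the rate. The sum of
independent $\G(\nu)$ and $\G(\nu')$ measures has law $\G(\nu+\nu')$. If $F$ is
a probability measure, then by \citet{Ferguson} and \citet{Sethuraman},
$\G(\alpha F)$ is the law of
\begin{equation}\label{eq:stick}
 TP,\qquad P=\sum_{i\ge1}w_i\delta_{z_i},\qquad w_i=(1-U_i)\prod_{l<i}U_l,
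\end{equation}
where $T\sim\Ga(\alpha,\eta)$, $U_i\sim\mathrm{Beta}(\alpha,1)$ and $z_i\sim F$
are all independent. The factor $P$ is a Dirichlet process.

The \emph{symmetric Gamma random measure} with base $\alpha F$ and scale $\eta$
is $Q=G^+-G^-$, with $G^\pm$ independent of law $\G(\alpha F)$. Thus $Q(V)$ has
the law $\SGa(\alpha F(V),\eta)$, whose characteristic function is
$(1+t^2/\eta^2)^{-\alpha F(V)}$. Applying \eqref{eq:stick} on
$\cX\times\{\pm1\}$ gives
\begin{equation}\label{eq:signed}
 Q=T\sum_{i\ge1}\tau_iw_i\delta_{z_i},
\end{equation}
with independent uniform signs $\tau_i$, and with $2\alpha$ in place of $\alpha$
in the laws of $T$ and $U_i$.

\subsection{The two families of mixtures}

Let $I=[-S,S]^d$ and $I'=[-2S,2S]^d$, and let $g$ be a real Schwartz function on
$\R^d$. The \emph{location-scale} prior is the law of
\[
 f(x)=\int g\bigl(A^{-1}(x-\mu)\bigr)\,Q(dA\,d\mu),\qquad F=F_A\times F_\mu,
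\]
where $A$ is symmetric positive definite and $\mu\in I'$. The
\emph{location-modulation} prior is the law of
\[
 f(x)=\int g(x-\mu)\cos\bigl(\xi\cdot(x-\mu)+\phi\bigr)\,Q(d\xi\,d\mu\,d\phi),
 \qquad F=F_\xi\times F_\mu\times F_\phi,
\]
where $\xi\in\R^d$, $\mu\in I'$ and $\phi\in[0,\pi/2]$.

\subsection{Particle approximation}

NB prove the last assertion of the next theorem by the method of moments. The
coupling is stronger and takes fewer steps.

\begin{theorem}\label{thm:particle}
Let $T\sim\Ga(\alpha,\eta)$, let $J_1,J_2,\dots$ be i.i.d.\ $\SGa(1,1)$, and let
$X_1,X_2,\dots$ be a P\'olya urn sequence with base $\alpha F$, these three
being independent. Put $Q_p=\sqrt{T/p}\sum_{i\le p}J_i\delta_{X_i}$. One
probability space carries copies $Q_p'$ of the $Q_p$ and a symmetric Gamma
random measure $Q$, with base $\alpha F$ and scale $\sqrt\eta$, such that
$\E|Q_p'-Q|(\cX)=O(p^{-1/4})$. In particular $Q_p\to Q$ in distribution for the
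weak-$*$ topology.
\end{theorem}

\section{Rates of convergence}
\label{sec:rates}

\subsection{Notations}

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the supremum norms on $I$ and on
$\R^d$, and $|\cdot|$ for the Euclidean norm of a vector or matrix. The space
$\cC^\beta$ consists of the functions whose derivatives up to order
$k=\lceil\beta\rceil-1$ are bounded, those of order $k$ being
$(\beta-k)$-H\"older. The Fourier transform is
$\widehat u(\omega)=\int u(x)e^{-i\omega\cdot x}dx$. The positive constants
$c,C$, and those hidden in $\lesssim$, may change from line to line. They may
depend on the prior and on the true parameter, but never on $n$, on the
resolution $m$ below, or on the design.

\subsection{The model}

We observe independent $Y_i\sim N(f(x_i),\sigma^2)$, $i\le n$, at arbitrary
fixed points $x_i\in I$. Under the prior $\Pi$, $f$ is a mixture and
$\sigma\sim P^\sigma$ is independent of $f$. Let $p_\theta$ be the joint density
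of the data under $\theta=(f,\sigma)$. Let $p_0$ and $\E_0$ be the density and
the expectation under the true value $\theta_0=(f_0,\sigma_0)$. Put
\[
 \|f\|_{2,n}^2=\frac1n\sum_{i\le n}f(x_i)^2,\qquad
 \rho_n(\theta,\theta')=\|f-f'\|_{2,n}+|\log\sigma-\log\sigma'|.
\]
The posterior \emph{contracts at rate} $\epsilon_n$ if, for some $M<\infty$,
\[
 \Pi\bigl(\rho_n(\theta,\theta_0)>M\epsilon_n\mid Y_1,\dots,Y_n\bigr)\to0
 \qquad\text{almost surely under }\theta_0.
\]
In all assumptions, $a>0$ may be arbitrarily small and $a'$ arbitrarily large.
As in NB, we assume that for large $x$ and for $t\in(0,1)$,
\begin{equation}\label{eq:sigma}
 P^\sigma(\sigma>x)\lesssim x^{-a},\quad
 P^\sigma(\sigma\le1/x)\lesssim e^{-cx^a},\quad
 P^\sigma\bigl(\sigma_0\le\sigma\le\sigma_0(1+t)\bigr)\gtrsim t^{a'}.
\end{equation}

\subsection{A general result}

Let $F$ be a probability measure on $\R^D$, let $(K_z)_{z\in\R^D}$ be continuous
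functions on $I$, and give $f$ the law of $\int K_z\,Q(dz)$.

\begin{theorem}\label{thm:general}
Let $\beta>0$ and $\kappa\ge0$. Assume \eqref{eq:sigma} and the following.
\begin{enumerate}
\item[(A)] $\|K_z\|\lesssim1$ and $\|K_z-K_{z'}\|\lesssim|z-z'|$ for all
$z,z'\in\R^D$, and $\int(1+|z|)^a\,F(dz)<\infty$.
\item[(B)] For every large $m=2^J$ there are $N\lesssim m^d$ points
$z_i\in\R^D$ and coefficients $|c_i|\lesssim1$ such that
\[
 \Bigl\|f_0-\sum_{i\le N}c_iK_{z_i}\Bigr\|\lesssim m^{-\beta},\qquad
 -\log F\bigl(|z-z_i|\le m^{-\beta-d}\bigr)\lesssim m^{\kappa/2}+\log m.
\]
\end{enumerate}
Then the posterior contracts at rate
\[
 \epsilon_n=n^{-\beta/(2\beta+d+\kappa/2)}\vee(\log n/n)^{\beta/(2\beta+d)}.
\]
\end{theorem}

\subsection{Supplementary assumptions}
\label{sec:assumptions}

Below, $t\in(0,1)$ is arbitrary. For both families we assume
\begin{equation}\label{eq:mu}
 F_\mu(|\mu-\mu_0|\le t)\gtrsim t^{a'}\qquad(\mu_0\in I').
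\end{equation}

\subsubsection{Location-scale mixtures}

We assume that $\int g\ne0$, that $\int|A^{-1}|^a\,dF_A<\infty$, and that for
some $\kappa>0$ and all $s\ge1$,
\begin{equation}\label{eq:A}
 F_A\bigl(\text{all eigenvalues of $A^{-1}$ lie in }[s,s(1+t)]\bigr)
 \gtrsim t^{a'}e^{-Cs^{\kappa/2}}.
\end{equation}
This is the case of equal eigenvalues in the small-ball assumption of
NB (Section~5.4). The moment condition follows from their tail bounds on an
extreme eigenvalue of $A^{-1}$ and on its condition number, whichever way the
eigenvalues are ordered. The condition $\int g\neq0$ is implicit in their
Section~8.2, where $h^{-d}g(\cdot/h)$ serves as an approximate identity.

\subsubsection{Location-modulation mixtures}

We assume that $\int|\xi|^a\,dF_\xi<\infty$, that for all $\xi_0\in\R^d$ and
$\phi_0\in[0,\pi/2]$,
\begin{equation}\label{eq:xi}
 F_\xi(|\xi-\xi_0|\le t)\gtrsim(1+|\xi_0|)^{-a'}t^{a'},\qquad
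 F_\phi(|\phi-\phi_0|\le t)\gtrsim t^{a'},
\end{equation}
and that
\begin{equation}\label{eq:nondeg}
 \text{for each $x\in I$ there is $\mu\in I'$ with $g(x-\mu)\ne0$.}
\end{equation}
The conditions on $F$ follow from those of NB. Condition \eqref{eq:nondeg} is
necessary (Appendix~\ref{app}), and it holds if $g(0)\neq0$ or if $g$ is
analytic and non-zero. It is implicit in NB: their estimate of a Taylor
remainder in Section~9.2 needs their bound on the derivatives of $g$ at every
point, and this makes $g$ analytic.

\subsection{Results}

Let $\beta>0$, $f_0\in\cC^\beta(I)$ and $\sigma_0>0$, and grant the assumptions
above.

\begin{theorem}\label{thm:scale}
For the location-scale prior, the posterior contracts at rate $\epsilon_n$ with
$\epsilon_n^2=n^{-2\beta/(2\beta+d+\kappa/2)}$.
\end{theorem}

\begin{theorem}\label{thm:modulation}
For the location-modulation prior, the posterior contracts at rate $\epsilon_n$
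with $\epsilon_n^2=(\log n/n)^{2\beta/(2\beta+d)}$.
\end{theorem}

Neither prior depends on $\beta$. The rates of NB are the first one multiplied
by a non-negative power of $\log n$, and the second one with the logarithmic
exponent multiplied by $2d+1$. Both are therefore implied by ours.

\section{Proof of Theorem \ref{thm:general}}
\label{sec:general}

Write $\epsilon=\epsilon_n$ and $r=n\epsilon^2$, so that
$n^{d/(2\beta+d)}\le r=o(n)$. Throughout, $n$ is large.

\subsection{Sieve construction}

\begin{lemma}\label{lem:sieve}
For all $b,L>0$ there are finite sets $\cF_n$ of functions with
$\log\#\cF_n\lesssim r$ and
$\Pi\bigl(\min_{\tilde f\in\cF_n}\|f-\tilde f\|>n^{-b}\bigr)\lesssim e^{-Lr}$.
\end{lemma}

\begin{proof}
Use \eqref{eq:signed}. Let $\delta=n^{-b-2}$ and $k=\lceil Hr/\log n\rceil$, with
$H\ge1$ to be chosen, and consider the event
\begin{equation}\label{eq:event}
 T\le n,\qquad\sum_{i>k}w_i\le\delta,\qquad\prod_{i\le k}(1+|z_i|)\le e^{Hr}.
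\end{equation}
We apply Markov's inequality three times. The first condition fails with
probability $\lesssim e^{-\eta n/2}$. Next, $\sum_{i>k}w_i=U_1\cdots U_k$ and
$\E U_i^s\le2\alpha/s$. Taking $s=k/\log(1/\delta)$, the second fails with
probability at most $(2e\alpha\log(1/\delta)/k)^k\le e^{-cHr}$. Here $c$ does not
depend on $H$, because $k\ge n^{d/(2\beta+d)}/\log n$. The third fails with
probability at most $e^{-aHr}(\int(1+|z|)^a dF)^k\le e^{-aHr/2}$, because
$k=o(r)$. Fix $H$ so that the sum of these bounds is $\lesssim e^{-Lr}$.

On \eqref{eq:event}, round $T\tau_iw_i$ and the coordinates of $z_i$ towards zero
to multiples of $\delta$, obtaining $\tilde u_i$ and $\tilde z_i$. By (A), the
function $\tilde f=\sum_{i\le k}\tilde u_iK_{\tilde z_i}$ satisfies
$\|f-\tilde f\|\lesssim(T+k)\delta=o(n^{-b})$. Let $\cF_n$ be the set of possible
$\tilde f$. Each $\tilde u_i$ takes at most $3n/\delta$ values. The $\tilde z_i$
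still obey the product constraint, so the number of tuples
$(\tilde z_1,\dots,\tilde z_k)$ is at most
\[
 \sum_{(\delta\Z^D)^k}
 \Bigl(\frac{e^{Hr}}{\prod_i(1+|\tilde z_i|)}\Bigr)^{D+1}
 =e^{(D+1)Hr}\Bigl(\sum_{z\in\delta\Z^D}(1+|z|)^{-D-1}\Bigr)^k
 \le e^{(D+1)Hr}(C\delta^{-D})^k.
\]
Hence $\log\#\cF_n\lesssim r+k\log n\lesssim r$.
\end{proof}

\subsection{Prior mass}

\begin{lemma}\label{lem:mass}
For some $C$, $\Pi(\|f-f_0\|\le C\epsilon)\ge e^{-Cr}$.
\end{lemma}

\begin{proof}
Apply (B) with $\epsilon^{-1/\beta}\le m<2\epsilon^{-1/\beta}$. The definition of
$\epsilon$ gives $m^d(m^{\kappa/2}+\log m)\lesssim r$. Let
$\delta=m^{-\beta-d}$, let $V_i$ be the closed ball of radius $\delta$ about
$z_i$, and put
\[
 F_i=F(\cdot\mid V_i),\qquad \lambda=(1\wedge\alpha)N^{-1}\min_iF(V_i).
\]
Then $\lambda\sum_iF_i\le\alpha F$, whether or not the balls overlap. Writing
$c_i=\tau_i|c_i|$ with $\tau_i=\pm1$, we may therefore realize $Q$ as a sum of
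independent terms,
\[
 Q=\sum_{i\le N}\tau_iG_i+G_0^+-G_0^-,\qquad G_i\sim\G(\lambda F_i),\qquad
 G_0^\pm\sim\G\Bigl(\alpha F-\lambda\sum_{\tau_i=\pm1}F_i\Bigr).
\]
Let $T_i$ be the total mass of $G_i$, and $T_0$ that of $G_0^++G_0^-$. Suppose
that $T_0\le\delta$ and $|c_i|\le T_i\le|c_i|+\delta$ for $1\le i\le N$. Since
$G_i$ is carried by $V_i$, (A) gives
$\|f-\sum_ic_iK_{z_i}\|\lesssim N\delta\lesssim m^{-\beta}$, and so
$\|f-f_0\|\lesssim\epsilon$.

The variable $T_0$ is Gamma with shape at most $2\alpha$, so
$\Pr(T_0\le\delta)\gtrsim\delta^{2\alpha}$. As $\lambda\le1$, the density
$\lambda\eta^\lambda x^{\lambda-1}e^{-\eta x}/\Gamma(1+\lambda)$ of $T_i$ is
$\gtrsim\lambda$ on any fixed interval $(0,C]$. The event therefore has
probability at least $c\delta^{2\alpha}(c\lambda\delta)^N$. Minus the logarithm
of this number is $\lesssim m^d(m^{\kappa/2}+\log m)\lesssim r$.
\end{proof}

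\subsection{The posterior distribution}

For a set $\cB$ of parameters let $Z_\cB=\int_\cB(p_\theta/p_0)\,d\Pi$, and let
$Z$ be the integral over all parameters. Since $Z_\cB/Z\le(Z_\cB/Z)^{1/3}$,
H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \E_0\Pi(\cB\mid Y_1,\dots,Y_n)
 \le\bigl(\E_0Z_\cB^{1/2}\bigr)^{2/3}\bigl(\E_0Z^{-1}\bigr)^{1/3}.
\end{equation}
We take $\cB=\{\rho_n(\theta,\theta_0)>M\epsilon\}$ and bound the two factors.

\emph{Denominator.} Let
$\cU=\{\|f-f_0\|\le C\epsilon,\ \sigma_0\le\sigma\le\sigma_0(1+\epsilon^2)\}$. By
Lemma~\ref{lem:mass} and \eqref{eq:sigma}, $-\log\Pi(\cU)\lesssim r$. For
$\sigma\ge\sigma_0$ we have $p_\theta\ge(\sigma_0/\sigma)^np_{(f,\sigma_0)}$.
Jensen's inequality for $\Pi(\cdot\mid\cU)$ and a Gaussian integral then give
\begin{equation}\label{eq:denominator}
 \E_0Z^{-1}\le\frac1{\Pi(\cU)}\sup_{\cU}\E_0\frac{p_0}{p_\theta}
 \le\frac1{\Pi(\cU)}\sup_{\cU}\Bigl(\frac\sigma{\sigma_0}\Bigr)^n
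 e^{n\|f-f_0\|_{2,n}^2/\sigma_0^2}.
\end{equation}
Thus $\E_0Z^{-1}\le e^{C_1r}$ for some $C_1$.

\emph{Numerator.} Apply Lemma~\ref{lem:sieve} with $b=1+1/a$ and $L=C_1+3$. Let
$\Theta_n$ be the set of $\theta$ such that $n^{-1/a}\le\sigma\le e^n$ and
$\|f-\tilde f\|\le n^{-b}$ for some $\tilde f\in\cF_n$. By \eqref{eq:sigma},
$\Pi(\Theta_n^c)\lesssim e^{-Lr}$. To $\theta\in\Theta_n$ associate
$\tilde\theta=(\tilde f,\tilde\sigma)$, where $\log\tilde\sigma\in\Z/n$ and
$1/n\le\log(\tilde\sigma/\sigma)<2/n$. Then
$\rho_n(\theta,\tilde\theta)\le\epsilon$, and the number of different
$\tilde\theta$ is $\lesssim n^2\#\cF_n\le e^{C_2r}$ for some $C_2$. By
Cauchy--Schwarz,
$(u+v)^2/\tilde\sigma^2\le u^2/\sigma^2+v^2/(\tilde\sigma^2-\sigma^2)$ for all
real $u,v$. Hence, for all data,
\[
 \log\frac{p_\theta}{p_{\tilde\theta}}
 \le n\log\frac{\tilde\sigma}\sigma
 +\frac{n\|f-\tilde f\|^2}{2(\tilde\sigma^2-\sigma^2)}\le3,
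\]
because $\|f-\tilde f\|\le\sigma/n$ and $\tilde\sigma^2-\sigma^2\ge2\sigma^2/n$.
It follows that
\begin{equation}\label{eq:bracket}
 Z_\cB\le Z_{\Theta_n^c}
 +e^3\sum_{\tilde\theta:\ \rho_n(\tilde\theta,\theta_0)\ge(M-1)\epsilon}
 p_{\tilde\theta}/p_0.
\end{equation}
For any $\theta$, with $s=\log(\sigma/\sigma_0)$, the Hellinger affinity is
\[
 \E_0\sqrt{p_\theta/p_0}=(\cosh s)^{-n/2}
 \exp\Bigl(-\frac{n\|f-f_0\|_{2,n}^2}{4(\sigma^2+\sigma_0^2)}\Bigr).
\]
If $\rho_n(\theta,\theta_0)\ge t$ with $0<t\le1$, this is at most
$e^{-c_0nt^2}$, where $c_0>0$ depends only on $\sigma_0$. Indeed, either
$|s|\ge t/2$, or else $\sigma^2\le e\sigma_0^2$ and $\|f-f_0\|_{2,n}\ge t/2$.
Take square roots term by term in \eqref{eq:bracket} and use
$\E_0Z_{\Theta_n^c}=\Pi(\Theta_n^c)$. For a large enough constant $M$ we get
\[
 \E_0Z_\cB^{1/2}\lesssim e^{-Lr/2}+e^{(C_2-c_0(M-1)^2)r}\lesssim e^{-Lr/2}.
\]

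Now \eqref{eq:holder} gives $\E_0\Pi(\cB\mid Y_1,\dots,Y_n)\lesssim e^{-r}$. This
is summable in $n$, so the posterior probabilities tend to zero almost surely.
\qed

\section{Proof of Theorem \ref{thm:scale}}
\label{sec:scale}

\subsection{Approximation of functions}

The first lemma is Jackson's theorem, which we use for both families.

\begin{lemma}\label{lem:jackson}
Each $u\in\cC^\beta(I)$ has a bounded extension to $\R^d$ for which there are
real trigonometric polynomials $u_m$, $m\ge1$, with frequencies in
$\{\omega\in\frac{\pi}{2S}\Z^d:|\omega|\le m\}$ and
$\|u-u_m\|_\infty\lesssim m^{-\beta}$.
\end{lemma}

\begin{proof}
By Whitney's theorem \citep[Chapter~VI]{Stein}, $u$ is the restriction of a
function in $\cC^\beta(\R^d)$. Multiply it by a smooth cutoff equal to $1$ on
$I$ and supported in the interior of $I'$, and extend with period $4S$. Let
$\widehat\chi$ be smooth, real, even, supported in the unit ball and equal to
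$1$ near $0$. Then $u_m(x)=\int\chi(y)u(x-y/m)\,dy$ has the required
frequencies. Since $\int\chi=1$ and all other moments of $\chi$ vanish, Taylor's
formula gives $\|u-u_m\|_\infty\lesssim\int|\chi(y)||y/m|^\beta dy$.
\end{proof}

As $\widehat g(0)\ne0$, there are $c_*\in(0,1]$ and a real Schwartz function
$\psi$ with $\widehat\psi\,\widehat g=1$ on $\{|\omega|\le c_*\}$: divide an even
cutoff of small support by $\widehat g$. Fix an integer $R>d\vee4\beta$.

\begin{lemma}\label{lem:onescale}
Let $0<h\le t\le1$, and let $v$ be a real trigonometric polynomial with
frequencies of norm at most $c_*/h$. There are coefficients
$|c_\mu|\lesssim\|v\|_\infty$ such that
\[
 \Bigl\|v-\sum_{\mu\in I'\cap ht\Z^d}c_\mu\,g\bigl((\cdot-\mu)/h\bigr)\Bigr\|
 \lesssim t^R\|v\|_\infty,
\]
with constants independent of $v$, $h$ and $t$.
\end{lemma}

\begin{proof}
Assume $\|v\|_\infty=1$ and put $w=\psi*v(h\,\cdot)$. Then $g*w=v(h\,\cdot)$, and
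the derivatives of $w$ of order at most $R$ are $\lesssim1$. For $x\in I$, the
function $\Phi(y)=g(x/h-y)w(y)$ has integral $v(x)$, and its derivatives of
order $R$ have $L^1$ norm $\lesssim1$. So
$|\widehat\Phi(\omega)|\lesssim|\omega|^{-R}$, and Poisson summation gives
\[
 \Bigl|t^d\sum_{l\in\Z^d}\Phi(tl)-v(x)\Bigr|
 \le\sum_{l\ne0}|\widehat\Phi(2\pi l/t)|\lesssim t^R.
\]
If $htl\notin I'$, then $|x/h-tl|\ge S/h$. As $g$ is Schwartz, these terms
contribute $\lesssim h^Rt^d\sum_l(1+|x/h-tl|)^{-d-1}\lesssim h^R\le t^R$. Take
$c_{htl}=t^dw(tl)$.
\end{proof}

\begin{proposition}\label{pro:scale}
For $m=2^J$ there is a sum of $\lesssim m^d$ terms $c_i\,g(s_i(\cdot-\mu_i))$,
with $|c_i|\lesssim1$, $1\le s_i\lesssim m$ and $\mu_i\in I'$, which
approximates $f_0$ on $I$ with uniform error $\lesssim m^{-\beta}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:jackson} to $u=f_0$. With $j_0=\lceil J/2\rceil$, write
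$u_m=\sum_{j=j_0}^Jv_j$, where $v_{j_0}=u_{2^{j_0}}$ and
$v_j=u_{2^j}-u_{2^{j-1}}$ for $j>j_0$. Then $\|v_{j_0}\|_\infty\lesssim1$, and
$\|v_j\|_\infty\lesssim2^{-j\beta}$ for $j>j_0$. Apply Lemma~\ref{lem:onescale}
to $v_j$ with $h=c_*2^{-j}$ and $t=2^{(j-J)/2}$. The total number of terms is
$\lesssim\sum_{j\le J}2^{(j+J)d/2}\lesssim m^d$. Since $R>4\beta$, the total
error is
\[
 \lesssim2^{-JR/4}+\sum_{j\le J}2^{-j\beta}2^{(j-J)R/2}\lesssim m^{-\beta}.
 \qedhere
\]
\end{proof}

\subsection{Conclusion}

Use the parameter $z=(B,b)=(A^{-1},A^{-1}\mu)$, and define $K_z(x)=g(Bx-b)$ for
all $z\in\R^{d^2+d}$. The image of $Q$ under this change of variables is again a
symmetric Gamma random measure, whose base is the image of $\alpha F$.
Condition (A) holds because $g$ is bounded and Lipschitz, $I$ is bounded, and
$|z|\lesssim|A^{-1}|$.

For (B), take $z_i=(s_i\mathrm{Id},s_i\mu_i)$ from Proposition~\ref{pro:scale}.
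If the eigenvalues of $A^{-1}$ lie in $[s_i,s_i(1+t)]$ and $|\mu-\mu_i|\le t$,
then $|z-z_i|\lesssim mt$. So \eqref{eq:mu} and \eqref{eq:A}, with
$t=cm^{-\beta-d-1}$, give the second bound of (B). Theorem~\ref{thm:general}
applies, and since $\kappa>0$ the first term of its rate dominates. \qed

\section{Proof of Theorem \ref{thm:modulation}}
\label{sec:modulation}

\subsection{Approximation of functions}

By \eqref{eq:nondeg} and compactness, there are finitely many $\mu_l\in I'$ such
that $W=\sum_lg(\cdot-\mu_l)^2$ is positive on $I$. On $I$ we thus have
\[
 f_0=\sum_lg(\cdot-\mu_l)\,u^l,\qquad
 u^l=f_0\,g(\cdot-\mu_l)/W\in\cC^\beta(I).
\]
Replacing each $u^l$ by the polynomial $u^l_m$ of Lemma~\ref{lem:jackson} causes
an error $\lesssim m^{-\beta}$. The Fourier expansion of $u^l_m$ about $\mu_l$
has $\lesssim m^d$ terms $\cos(\xi\cdot(x-\mu_l)+\phi)$, with $|\xi|\le m$ and
$\phi\in\{0,\pi/2\}$. Its coefficients are bounded by
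$2\|u^l_m\|_\infty\lesssim1$. This gives the approximation required in (B).

\subsection{Conclusion}

Use the parameter $z=(\xi,\mu,\omega)$ with $\omega=\phi-\xi\cdot\mu$, and define
$K_z(x)=g(x-\mu)\cos(\xi\cdot x+\omega)$ for all $z\in\R^{2d+1}$. Condition (A)
holds as before, now with $|z|\lesssim1+|\xi|$. Moving each of $\xi,\mu,\phi$ by
at most $t<1$ from an atom of the approximation moves $z$ by $\lesssim mt$. So
\eqref{eq:mu} and \eqref{eq:xi}, with $t=cm^{-\beta-d-1}$, give the second bound
of (B) with $\kappa=0$. Theorem~\ref{thm:general} concludes the proof. \qed

\section{Proof of Theorem \ref{thm:particle}}
\label{sec:particle}

By \citet{BM}, the urn sequence is distributed as an i.i.d.\ sample from the
Dirichlet process $P$ of \eqref{eq:stick}. So we may take $X_i=z_{L_i}$, where
the labels $L_i$ are i.i.d.\ with law $(w_k)$ given $T$, $(w_k)$ and $(z_k)$. We
may also take $J_i=\sqrt{2E_i}\,N_i$, with independent standard exponential
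$E_i$ and standard normal $N_i$. This is the usual representation of a
variance-Gamma law \citep{MS}. Put $w_{k,p}=p^{-1}\sum_{i\le p,\,L_i=k}E_i$, let
$N_k'$ be further independent standard normal variables, and define
\[
 Q_p'=\sum_k\sqrt{2Tw_{k,p}}\,N_k'\,\delta_{z_k},\qquad
 Q=\sum_k\sqrt{2Tw_k}\,N_k'\,\delta_{z_k}.
\]
The second series converges absolutely, because
$\E w_k=\alpha^{k-1}(1+\alpha)^{-k}$. Adding the $J_i$ that share a label,
conditionally on everything but the $N_i$, shows that $Q_p'$ has the law of
$Q_p$. Given $(w_k)$, the variable $w_{k,p}$ has mean $w_k$ and variance at most
$2w_k/p$. Hence
\[
 \E|Q_p'-Q|(\cX)\lesssim\sum_k\E|w_{k,p}-w_k|^{1/2}
 \le\sum_k(2\E w_k/p)^{1/4}\lesssim p^{-1/4}.
\]
It remains to identify $Q$. For disjoint sets $V_j$, conditionally on $T$,
$(w_k)$ and $(z_k)$, the $Q(V_j)$ are independent $N(0,2TP(V_j))$. Since
$TP\sim\G(\alpha F)$,
\[
 \E e^{i\sum_jt_jQ(V_j)}=\E e^{-\sum_jt_j^2TP(V_j)}
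 =\prod_j(1+t_j^2/\eta)^{-\alpha F(V_j)}.
\]
So $Q$ is symmetric Gamma with base $\alpha F$ and scale $\sqrt\eta$. \qed

\appendix

\section{The non-degeneracy conditions cannot be dropped}
\label{app}

This appendix is not used in the proofs above.

\subsection{Location-modulation mixtures}

If \eqref{eq:nondeg} fails at $x$, every mixture vanishes at $x$. With $f_0=1$
and all design points equal to $x$, we have $\rho_n(\theta,\theta_0)\ge1$ with
prior probability one. The printed assumptions of NB allow this: take $S=1/2$
and a non-negative bump function $g$ supported in $[2,3]^d$.

\subsection{Location-scale mixtures}

Take $d=2$, $S=\beta=1$, $f_0(x)=|x_2|$ and $g=\partial_1^{90}e^{-|x|^2/2}$, where
subscripts now denote coordinates. Let $F_\mu$ be uniform. Let
$A^{-1}=\mathrm{diag}(s_1,s_2)$, where $s_1\ge s_2$ are the ordered values of two
independent copies of a variable $W$ with $\Pr(W>x)=e^{-x^8}$. Then
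\[
 \Pr(s_1>x)\le2e^{-x^8},\qquad\Pr(s_2<1/x)+\Pr(s_1/s_2>x)\le4x^{-8},
\]
and $\Pr(s<W<s(1+t))\ge8ts^8e^{-256s^8}$. So the assumptions of NB hold with
$\kappa=16$. (We read their small-ball condition as in \citet{CDB}, with the
polynomial factor evaluated at the smallest eigenvalue; otherwise no $F_A$
satisfies it when $d\ge2$.) The asserted rate is $n^{-1/12}$, up to logarithms.

Choose the design so that, for $n=2\cdot4^j$ with $j\ge1$, the last $n/2$ points
form the grid $h\Z^2\cap[-1,1)^2$ with $h=2^{1-j}$. We only consider these $n$.
Let $w$ be smooth, supported in $(-1,1)$, equal to $1$ near $0$, and of integral
$1$. Put
\[
 m=n^{1/30},\qquad u(x)=w(x_1)w(x_2)\cos(mx_2),\qquad
 \Lambda(f)=h^2\sum_{x\in h\Z^2}f(x)u(x).
\]
Then $|\Lambda(f)|\lesssim\|f\|_{2,n}$. Two integrations by parts give
$\int f_0u\sim-2m^{-2}$, and $\Lambda(f_0)$ differs from this integral by
$O(mh)$. Hence $|\Lambda(f_0)|\gtrsim n^{-1/15}$.

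For a kernel $K=g(A^{-1}(\cdot-\mu))$, integrating by parts $90$ times in each
variable gives
\[
 \Bigl|\int Ku\Bigr|\lesssim(1+s_1)^{-90}(1+s_2)^{90}m^{-90}\le n^{-3}.
\]
If $s_1\le n^{1/4}$, the derivatives of $Ku$ of order $12$ are $\lesssim n^3$, so
Poisson summation gives $|\Lambda(K)-\int Ku|\lesssim h^{12}n^3\lesssim n^{-3}$.
In all cases $|\Lambda(K)|\lesssim1$.

Let $\cB$ be the event that, in \eqref{eq:signed}, either $T>n^2$ or the atoms
with $s_1>n^{1/4}$ have total absolute mass greater than $1/n$. By Markov's
inequality, $\Pi(\cB)\lesssim e^{-cn^2}$. Outside $\cB$ we have
$|\Lambda(f)|\lesssim1/n$, and so $\|f-f_0\|_{2,n}\gtrsim n^{-1/15}$. Finally,
\eqref{eq:denominator} with $\cU=\{T\le1,\ \sigma_0\le\sigma\le2\sigma_0\}$ gives
$\E_0Z^{-1}\le e^{Cn}$, so \eqref{eq:holder} yields
$\E_0\Pi(\cB\mid Y_1,\dots,Y_n)\to0$. The asserted rate therefore fails.

\end{document}
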